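\documentclass[leqno,12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[margin=22mm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cW}{\mathcal W}
\newcommand{\at}{\mathrm{at}}
\newcommand{\step}[1]{\par\medskip\noindent\textbf{#1}\ }

\begin{document}

\title[Product Hardy spaces for Schr\"odinger operators]
{A short proof of the Fefferman--Chang-type atomic decomposition for product Hardy spaces associated with Schr\"odinger operators}
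\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hejna-\L y\.zwa recently characterized the product Hardy space of two Schr\"odinger operators by geometric atoms adapted to a pair of coverings, and expressed its norm as a sum of local product Hardy norms. We give a short proof of both theorems under the same hypotheses. No result about product Hardy spaces is quoted.

The atoms are read off from an orthonormal wavelet expansion, which places their supports correctly from the start. The converse estimate follows from one kernel bound and a form of Journ\'e's lemma, which we prove in a few lines by orthogonality of martingale differences.
\end{abstract}

\maketitle

\section{Introduction}

Our aim is to give a short proof of a theorem of Hejna-\L y\.zwa \cite{HL} on the Hardy space $H^1_{L_1,L_2}$ of two Schr\"odinger operators
\[
 L_i=-\Delta+V_i\quad\text{on }\R^{n_i},\qquad i=1,2.
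\]
This space is defined through a two-parameter area integral. The theorem describes it by atoms in which the potentials appear only through two coverings $\cQ_1,\cQ_2$ by cubes.

Product atoms go back to Chang and Fefferman \cite{CF}. Such an atom lives on an open set and is a sum of pieces, attached to the maximal dyadic rectangles of that set, which have mean zero in each variable. In one parameter, Goldberg \cite{G} introduced local Hardy spaces, whose atoms need no cancellation above a fixed scale. Dziuba\'nski and Zienkiewicz \cite{DZ} showed that for a wide class of potentials the Hardy space of $-\Delta+V$ has a similar description, with a scale that varies according to a covering.

On product domains, Hardy spaces of operators were decomposed into operator-adapted molecules and atoms in \cite{DSTY,STY}. Ding, Lu, and Zhu \cite{DLZ} developed the product version of Goldberg's theory. Building on \cite{DLZ} and \cite{DZ}, Hejna-\L y\.zwa proved that
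\[
 \|f\|_{H^1_{L_1,L_2}}
 \asymp\sum_{Q_1\in\cQ_1}\sum_{Q_2\in\cQ_2}
   \|\phi_{Q_1}\phi_{Q_2}f\|_{h^1_{\ell(Q_1),\ell(Q_2)}}
 \asymp\|f\|_{H^1_{\at}(\cQ_1,\cQ_2)}.
\]
The precise statements are Theorems~\ref{thm:atomic} and~\ref{thm:local}. Our proof differs from hers in three places.

First, we expand each function $\phi_{Q_1}\phi_{Q_2}f$ in compactly supported orthonormal wavelets. The open set of an atom is taken to be the union of the dilated rectangles of the wavelets occurring in it. The support conditions then hold by construction, and the $L^2$ conditions follow from Parseval's identity. This replaces the reproducing formula, the vector-valued maximal inequality, the confinement of level sets, and the subdivision of cubes in \cite[Lemmas~3.8 and~3.9]{HL}. It also gives an explicit range for the scale parameter $\eta$.

Second, we prove the uniform bound for atoms directly, whereas \cite{HL} imports it from \cite{DLZ}. Our kernel estimate is unaffected by smooth cutoffs and bounded changes of scale, so these need no lemmas of their own.

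Third, we show that the $L^2$ class defining $H^1_{L_1,L_2}$ is exactly $L^2\cap H^1_{\at}$. Since $H^1_{\at}$ is complete, the embedding of the completion into $L^1$ needs no separate argument.

Several ideas are borrowed. We follow \cite{HL} in passing from one parameter to two by random signs, and exchanging square functions one variable at a time appears earlier in Treil \cite{T}. Sorting rectangles by the level sets of a square function is the method of \cite{CF}; for wavelet versions see \cite{M,HLPW}. Estimating an operator on atoms through Journ\'e's lemma \cite{J} is the method of R.~Fefferman \cite{F}. Lemma~\ref{lem:journe} is a variant of known forms of that lemma; see \cite{FL,CLMP}, and \cite{Ma} for recent work on this topic.

Apart from textbook facts, including the existence of Daubechies wavelets, we quote only Theorems~\ref{thm:goldberg} and~\ref{thm:DZ}. Both are one-parameter results, and the works they come from are also used in \cite{HL}.

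Section~\ref{sec:setting} fixes the setting and states the theorems. Section~\ref{sec:local} compares the atomic norm with the sum of local norms, and Section~\ref{sec:comparison} compares that sum with the area integral. The two comparisons are combined in Section~\ref{sec:proofs}.

\section{Setting and main results}\label{sec:setting}

The hypotheses and definitions are those of \cite{HL}. We drop the index $i$ when only one factor is involved.

\subsection{Operators, coverings, and assumptions}

Let $n\ge1$ and $0\le V\in L^2_{\rm loc}(\R^n)$. Let $L=-\Delta+V$ be the self-adjoint operator given by the form $\int|\nabla u|^2+V|u|^2$. The kernel $k_t$ of $e^{-tL}$ satisfies $0\le k_t(x,y)\le h_t(x-y)$, where $h_t$ is the Gauss--Weierstrass kernel.

All cubes have sides parallel to the axes. We write $\ell(Q)$ for the side length of $Q$ and $\lambda Q$ for its concentric dilate, and we put $Q^*=2Q$, $Q^{**}=4Q$, $Q^{***}=8Q$, $Q^{****}=16Q$. Let $\cQ$ be a countable covering of $\R^n$ by closed cubes with disjoint interiors. In each factor we assume that there are constants $C_F,C_K,C_D,\delta,\varepsilon>0$ such that, for all $P,Q\in\cQ$,
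\begin{gather}
 P^{****}\cap Q^{****}\ne\varnothing\ \Longrightarrow\
 C_F^{-1}\ell(Q)\le\ell(P)\le C_F\ell(Q),\tag{F}\label{F}\\
 \sup_{x\in\R^n}\int_0^{2t}\!\!\int_{Q^{***}}h_s(x-y)V(y)\,dy\,ds
 \le C_K\Big(\frac t{\ell(Q)^2}\Big)^{\delta},\qquad 0<t\le\ell(Q)^2,\tag{K}\label{K}\\
 \operatorname*{ess\,sup}_{y\in Q^{****}}\int_{\R^n}k_{2^j\ell(Q)^2}(x,y)\,dx
 \le C_Dj^{-1-\varepsilon},\qquad j=1,2,\dots.\tag{D}\label{D}
\end{gather}
Call $P$ a \emph{neighbour} of $Q$ if $P^*\cap Q^{**}\ne\varnothing$. By \eqref{F}, the neighbours of $Q$ have side length comparable to $\ell(Q)$. Comparing volumes shows that their number is uniformly bounded.

We fix smooth functions $\phi_Q$, $Q\in\cQ$, with
\[
 0\le\phi_Q\le\one_{Q^*},\qquad
 |\nabla\phi_Q|\le C\ell(Q)^{-1},\qquad \sum_{Q\in\cQ}\phi_Q=1.
\]

\subsection{Square functions and the product Hardy space}

Put $\Theta_t=t^2Le^{-t^2L}$ and $\Gamma(x)=\{(y,t):|y-x|<t\}$. For $g\in L^2(\R^n)$ and $f\in L^2(\R^{n_1}\times\R^{n_2})$, let
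\begin{align*}
 S_Lg(x)^2&=\iint_{\Gamma(x)}|\Theta_tg(y)|^2\,\frac{dy\,dt}{t^{n+1}},\\
 S_{L_1,L_2}f(x_1,x_2)^2&=\iint_{\Gamma(x_1)}\iint_{\Gamma(x_2)}
 \big|(\Theta^{(1)}_{t_1}\otimes\Theta^{(2)}_{t_2})f(y_1,y_2)\big|^2\,
 \frac{dy_2\,dt_2}{t_2^{n_2+1}}\,\frac{dy_1\,dt_1}{t_1^{n_1+1}}.
\end{align*}

\begin{definition}
The space $H^1_{L_1,L_2}$ is the completion of
$\mathcal H^1_{L_1,L_2}=\{f\in L^2:S_{L_1,L_2}f\in L^1\}$ in the norm $\|S_{L_1,L_2}f\|_1$.
\end{definition}

\subsection{Atoms and the main results}

Fix $\tau>1$, $\rho>0$, and $\eta>0$ with
\begin{equation}\label{eq:eta}
 4\tau\rho\eta\le1.
\end{equation}
This includes every $\eta$ allowed in \cite[Corollary~3.10]{HL}. There $\eta\le1/(2A)$, and the constant $A$ constructed in \cite[Lemma~3.8]{HL} exceeds $2\tau\rho$.

Let $\cD_i$ be the standard dyadic grid of $\R^{n_i}$. Given $r_1,r_2>0$, a \emph{grid rectangle} is a set $R=I\times J$ with $I\in r_1\cD_1$ and $J\in r_2\cD_2$. We put $\lambda R=\lambda I\times\lambda J$. For an open set $\Omega$ of finite measure, $\cM(\Omega)=\cM_{r_1,r_2}(\Omega)$ denotes the family of maximal grid rectangles contained in $\Omega$. Statements that a function vanishes on a set are meant almost everywhere.

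\begin{definition}\label{def:atom}
Let $Q_i\in\cQ_i$ and $r_i=\eta\ell(Q_i)$. A function $a\in L^2$ is an \emph{atom} associated with $Q_1,Q_2$ if there is a nonempty open set $\Omega\subset Q_1^{**}\times Q_2^{**}$ with the following properties.
\begin{enumerate}
\item The function $a$ vanishes outside $\Omega$, and $\|a\|_2\le|\Omega|^{-1/2}$.
\item We have $a=\sum_{R\in\cM(\Omega)}a_R$ in $L^2$, where $a_R$ vanishes outside $\tau R\cap(Q_1^{**}\times Q_2^{**})$ and $\sum_R\|a_R\|_2^2\le|\Omega|^{-1}$.
\item Let $R=I\times J$. If $\ell(I)<\rho r_1$, then $\int a_R\,dx_1=0$ for almost every $x_2$. If $\ell(J)<\rho r_2$, then $\int a_R\,dx_2=0$ for almost every $x_1$.
\end{enumerate}
The space $H^1_{\at}=H^1_{\at}(\cQ_1,\cQ_2)$ consists of the $L^1$ sums $f=\sum_\nu\lambda_\nu a_\nu$ of atoms with $\sum_\nu|\lambda_\nu|<\infty$. The norm $\|f\|_{\at}$ is the infimum of $\sum_\nu|\lambda_\nu|$ over such representations.
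\end{definition}

Atoms have $L^1$ norm at most one, so $\|f\|_1\le\|f\|_{\at}$. Merging representations gives $\|\sum_mf_m\|_{\at}\le\sum_m\|f_m\|_{\at}$ whenever the right side is finite. Hence $H^1_{\at}$ is a Banach space.

\begin{theorem}[{\cite[Theorem~2.5]{HL}}]\label{thm:atomic}
Assume \eqref{F}, \eqref{K}, \eqref{D} in both factors, and \eqref{eq:eta}. Then $H^1_{L_1,L_2}$ embeds canonically in $L^1$, and
\[
 H^1_{L_1,L_2}=H^1_{\at}(\cQ_1,\cQ_2)
\]
with equivalent norms. Each $f\in H^1_{L_1,L_2}$ is the sum of an atomic series with $\sum_\nu|\lambda_\nu|\le C\|f\|_{H^1_{L_1,L_2}}$. Each atomic series with summable coefficients converges in $H^1_{L_1,L_2}$ and in $L^1$, and its sum has norm at most $C\sum_\nu|\lambda_\nu|$.
\end{theorem}

The local norms in the second theorem are defined in \eqref{eq:h1}. For $f\in L^1_{\rm loc}$ put
\[
 \cN(f)=\sum_{Q_1\in\cQ_1}\sum_{Q_2\in\cQ_2}
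 \|\phi_{Q_1}\phi_{Q_2}f\|_{h^1_{\ell(Q_1),\ell(Q_2)}}.
\]

\begin{theorem}[{\cite[Theorem~2.6]{HL}}]\label{thm:local}
Under the same assumptions, $f\in L^1$ lies in $H^1_{L_1,L_2}$ if and only if $\cN(f)<\infty$, and then $\|f\|_{H^1_{L_1,L_2}}\asymp\cN(f)$.
\end{theorem}

Throughout, constants depend only on the dimensions, the constants in the assumptions, the fixed auxiliary functions, and $\eta,\rho,\tau$. The norm of a function outside the corresponding space is $\infty$, and inequalities are read in $[0,\infty]$.

\section{Local product Hardy spaces}\label{sec:local}

In this section we prove that $\cN(f)\asymp\|f\|_{\at}$. Of the three assumptions, only \eqref{F} is needed.

\subsection{Definitions and basic properties}

In each factor fix $\psi_0\in C_c^\infty(\R^n)$ with $\int\psi_0=1$, and let
\[
 \psi_j(x)=2^{jn}\psi_0(2^jx)-2^{(j-1)n}\psi_0(2^{j-1}x)\quad(j\ge1),
 \qquad \psi_{j,r}(x)=r^{-n}\psi_j(x/r).
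\]
Put $\cB_rg=(\psi_{j,r}*g)_{j\ge0}$, and define
\begin{equation}\label{eq:h1}
 \|g\|_{h^1_r}=\|\cB_rg\|_{L^1(\ell^2)},\qquad
 \|f\|_{h^1_{r_1,r_2}}
 =\Big\|\Big(\sum_{j,k\ge0}\big|(\psi^{(1)}_{j,r_1}\otimes\psi^{(2)}_{k,r_2})*f\big|^2\Big)^{1/2}\Big\|_1.
\end{equation}
By Plancherel's theorem, $\cB_r$ is bounded from $L^2$ to $L^2(\ell^2)$, uniformly in $r$.

An \emph{$r$-atom} is a function $a$ on $\R^n$ that vanishes outside a cube $I$, satisfies $\|a\|_\infty\le|I|^{-1}$, and has integral zero if $\ell(I)<r$. For $r=1$, the next statement is Goldberg's atomic decomposition \cite{G} combined with the Littlewood--Paley description of $h^1(\R^n)$ in \cite{R}. Other values of $r$ follow by dilation.

\begin{theorem}\label{thm:goldberg}
If $g\in L^2(\R^n)$ and $\|g\|_{h^1_r}<\infty$, then $g=\sum_\nu\lambda_\nu a_\nu$ in $L^1$, where the $a_\nu$ are $r$-atoms and $\sum_\nu|\lambda_\nu|\le C\|g\|_{h^1_r}$.
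\end{theorem}

By a \emph{square function} on $\R^n$ we mean a bounded linear operator $A:L^2(\R^n)\to L^2(X;H)$, where $X$ is a $\sigma$-finite measure space and $H$ is a separable Hilbert space. We write $|Ag|$ for the pointwise norm and $\|Ag\|_p$ for the norm in $L^p(X;H)$. Two square functions have a Hilbert space tensor product
\[
 A_1\otimes A_2:L^2(\R^{n_1}\times\R^{n_2})\to L^2(X_1\times X_2;H_1\otimes H_2).
\]
It is computed by applying $A_1$ and $A_2$ in their own variables, in either order. For instance, $\|f\|_{h^1_{r_1,r_2}}=\|(\cB_{r_1}\otimes\cB_{r_2})f\|_1$.

\begin{lemma}\label{lem:tensor}
For $i=1,2$, let $A_i,B_i$ be square functions on $\R^{n_i}$ with $\|B_ig\|_1\le C_i\|A_ig\|_1$ for all $g\in L^2$. Then
\[
 \|(B_1\otimes B_2)f\|_1\le3C_1C_2\|(A_1\otimes A_2)f\|_1,\qquad f\in L^2.
\]
\end{lemma}

\begin{proof}
Let $\epsilon_\nu$ be independent random signs. For finitely many vectors $v_\nu$ in a Hilbert space, put $\sigma^2=\sum|v_\nu|^2$. The second moment of $|\sum\epsilon_\nu v_\nu|$ is $\sigma^2$ and the fourth is at most $3\sigma^4$. H\"older's inequality therefore gives Khintchine's inequality $\sigma/\sqrt3\le\E|\sum\epsilon_\nu v_\nu|\le\sigma$.

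Apply the hypothesis for $i=1$ to $\sum\epsilon_\nu g_\nu$ and take expectations. We get
\begin{equation}\label{eq:seq}
 \Big\|\Big(\sum_\nu|B_1g_\nu|^2\Big)^{1/2}\Big\|_1
 \le\sqrt3\,C_1\Big\|\Big(\sum_\nu|A_1g_\nu|^2\Big)^{1/2}\Big\|_1
\end{equation}
for finite families in $L^2$, and by monotone convergence for countable ones.

Let $g_\nu(x_1,z)$ be the coordinates of $(\mathrm{Id}\otimes B_2)f(x_1,z)$ in an orthonormal basis. For almost every $z$, all the functions $g_\nu(\cdot,z)$ lie in $L^2$, and
\[
 |(A_1\otimes B_2)f(\cdot,z)|^2=\sum_\nu|A_1[g_\nu(\cdot,z)]|^2.
\]
The same holds with $B_1$ in place of $A_1$. Integrating \eqref{eq:seq} in $z$ gives $\|(B_1\otimes B_2)f\|_1\le\sqrt3\,C_1\|(A_1\otimes B_2)f\|_1$. Now repeat the argument in the second variable.
\end{proof}

\subsection{A kernel estimate}

\begin{definition}\label{def:local}
A square function $A=(A_j)_{j\ge0}:L^2(\R^n)\to L^2(\R^n;\bigoplus_jH_j)$ is \emph{local at scale $r$} if each $A_j$ has an $H_j$-valued kernel, of class $C^1$ in $y$, such that
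\[
 |A_j(x,y)|+t_j|\nabla_yA_j(x,y)|\le Ct_j^{-n}\one_{\{|x-y|\le Ct_j\}},\qquad t_j=2^{-j}r.
\]
\end{definition}

For $P\in\cQ$, the operator $g\mapsto\cB_{\ell(P)}(\phi_Pg)$ has kernels $\psi_{j,\ell(P)}(x-y)\phi_P(y)$. It is therefore local at scale $\ell(P)$, with constants independent of $P$.

Each kernel in Definition~\ref{def:local} is bounded, so $A_j$ maps $L^1$ continuously into $L^\infty$. By Minkowski's inequality,
\begin{equation}\label{eq:subadd}
 \|Ag\|_1\le\sum_\nu|\lambda_\nu|\,\|Aa_\nu\|_1
 \qquad\text{whenever }g=\sum_\nu\lambda_\nu a_\nu\text{ in }L^1.
\end{equation}
The same is true for a tensor product of two local square functions.

For a cube $I$ and $s>0$, let $L^2_s(I)$ be the space of functions in $L^2(\R^n)$ that vanish outside $I$ and, if $\ell(I)<s$, have integral zero.

\begin{lemma}\label{lem:kernel}
Let $A$ be local at scale $r$, let $I$ be a cube, and let $s\ge cr$ with $c>0$. Then $A=\sum_{k\ge0}A^{I,k}$, where for every $g\in L^2_s(I)$
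\begin{equation}\label{eq:pieces}
 A^{I,k}g\text{ vanishes outside }C2^kI,\qquad
 \|A^{I,k}g\|_2\le C2^{-k}2^{-kn/2}\|g\|_2.
\end{equation}
In particular,
\begin{equation}\label{eq:oneatom}
 \|Ag\|_1\le C|I|^{1/2}\|g\|_2,\qquad g\in L^2_s(I).
\end{equation}
Here $C$ depends only on $n$, $c$, the $L^2$ norm of $A$, and the constant in Definition~\ref{def:local}.
\end{lemma}

\begin{proof}
Let $A^{I,0}$ retain the components $A_j$ with $t_j\le\ell(I)$. For $k\ge1$, let $A^{I,k}$ retain the component with $2^{k-1}\ell(I)<t_j\le2^k\ell(I)$, if there is one. The support assertion is then clear.

If $k=0$, the $L^2$ bound of $A$ gives the norm estimate. It also does so if $\ell(I)\ge s$, because in that case $A^{I,k}=0$ as soon as $2^{k-1}c\ge1$. In the remaining case $k\ge1$ and $\int g=0$. Subtracting the value of the kernel at the centre of $I$, we find
\[
 |A^{I,k}g|\le Ct_j^{-n-1}\ell(I)\|g\|_1\le C2^{-k(n+1)}|I|^{-1/2}\|g\|_2.
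\]
Integrating the square over $C2^kI$ proves \eqref{eq:pieces}. Cauchy--Schwarz and summation in $k$ give \eqref{eq:oneatom}.
\end{proof}

\subsection{A covering lemma and the bound for atoms}

Fix a product grid. For a set $E$ of finite measure and $\kappa\ge1$, let $E^\kappa$ be the union of the sets $\kappa R$ over all grid rectangles with $|R\cap E|>|R|/2$. On $E^\kappa$ the strong maximal function of $\one_E$ exceeds $\frac12\kappa^{-n_1-n_2}$. The strong maximal operator is bounded on $L^2$, so
\begin{equation}\label{eq:halo}
 |E^\kappa|\le C_\kappa|E|.
\end{equation}
Let $I^{(k)}$ denote the $k$th dyadic ancestor of $I$. For $R=I\times J$ put $R^{(k)}=I^{(k)}\times J^{(k)}$.

\begin{lemma}\label{lem:journe}
Let $\Omega$ be an open set of finite measure and $k\ge0$. Let $\cM_k$ consist of those $R\in\cM(\Omega)$ for which $|R^{(k)}\cap\Omega|\le|R^{(k)}|/2$. Then
\[
 \sum_{R\in\cM_k}|R|\le64k\,|\Omega|.
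\]
\end{lemma}

\begin{proof}
Let $\E^i_p$ be the averaging operator in $x_i$ over the grid cubes of side $2^pr_i$. Let $M_i$ be the corresponding dyadic maximal operator, which has norm at most $2$ on $L^2$. Put $u=\one_\Omega$ and $d^i_p=(\E^i_p-\E^i_{p+k})u$. Each $d^i_p$ is a sum of $k$ consecutive martingale differences. These are orthogonal, and each of them occurs for $k$ values of $p$, so
\[
 \sum_{p\in\mathbb Z}\|d^i_p\|_2^2\le k|\Omega|,\qquad i=1,2.
\]

Suppose that $R\in\cM_k$ has sides $2^pr_1$ and $2^qr_2$. The mean of $u$ is $1$ on $R$ and at most $1/2$ on $R^{(k)}$. Thus, on $R$,
\[
 \tfrac12\le\E^1_p\E^2_qu-\E^1_{p+k}\E^2_{q+k}u
 =\E^2_qd^1_p+\E^1_{p+k}d^2_q\le M_2d^1_p+M_1d^2_q.
\]
Squaring and integrating gives
\[
 |R|\le8\int_R(M_2d^1_p)^2+8\int_R(M_1d^2_q)^2.
\]
Two maximal rectangles with the same $p$ that overlap in positive measure are nested, hence equal. The same holds for two with the same $q$. Summing over $R$, we obtain
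\[
 \sum_{R\in\cM_k}|R|\le8\sum_p\|M_2d^1_p\|_2^2+8\sum_q\|M_1d^2_q\|_2^2\le64k\,|\Omega|.\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:atoms}
For every $f\in H^1_{\at}$ we have $\cN(f)\le C\|f\|_{\at}$.
\end{proposition}

\begin{proof}
By \eqref{eq:subadd}, it is enough to show that $\cN(a)\le C$ for an atom $a$ associated with $Q_1,Q_2$. The function $\phi_{P_1}\phi_{P_2}a$ vanishes unless each $P_i$ is a neighbour of $Q_i$, and there are boundedly many such pairs. Fix one, and put $A_ig=\cB_{\ell(P_i)}(\phi_{P_i}g)$ and $T=A_1\otimes A_2$. We must show that $\|Ta\|_1\le C$.

Let $R=I\times J\in\cM(\Omega)$. By Definition~\ref{def:atom},
\[
 a_R\in L^2_{s_1}(\tau I)\otimes L^2_{s_2}(\tau J),\qquad
 s_i=\tau\rho\eta\,\ell(Q_i)\ge c\,\ell(P_i).
\]
Lemma~\ref{lem:kernel} in each variable gives
\[
 Ta_R=\sum_{k_1,k_2\ge0}F_{R,k_1,k_2},\qquad
 F_{R,k_1,k_2}=(A_1^{\tau I,k_1}\otimes A_2^{\tau J,k_2})a_R.
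\]
The function $F_{R,k_1,k_2}$ vanishes outside $C2^{k_1}I\times C2^{k_2}J$. Multiplying the two operator bounds in \eqref{eq:pieces} and using Cauchy--Schwarz, we get
\[
 \|F_{R,k_1,k_2}\|_1\le C2^{-k_1-k_2}|R|^{1/2}\|a_R\|_2.
\]

Write $k=\max(k_1,k_2)$. For a fixed large $\kappa$, the support of $F_{R,k_1,k_2}$ lies in $\kappa R^{(k)}$. This set is contained in $\Omega^\kappa$ unless $R\in\cM_k$. Also $|Ta|\le\sum_R|Ta_R|$ almost everywhere, since $T$ is bounded on $L^2$. By Cauchy--Schwarz in $R$ and Lemma~\ref{lem:journe},
\begin{align*}
 \int_{(\Omega^\kappa)^c}|Ta|
 &\le C\sum_{k_1,k_2\ge0}2^{-k_1-k_2}\sum_{R\in\cM_k}|R|^{1/2}\|a_R\|_2\\
 &\le C\sum_{k_1,k_2\ge0}2^{-k_1-k_2}(k|\Omega|)^{1/2}|\Omega|^{-1/2}\le C.
\end{align*}
Finally, \eqref{eq:halo} gives $\int_{\Omega^\kappa}|Ta|\le C|\Omega^\kappa|^{1/2}\|a\|_2\le C$.
\end{proof}

\subsection{Wavelet decompositions inside covering cubes}

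\begin{lemma}\label{lem:wavelets}
Let $Q\subset\R^n$ be a cube and $r=\eta\ell(Q)$. There are an orthonormal basis $\cW$ of $L^2(\R^n)$ and cubes $I_w\in r\cD$, $w\in\cW$, such that:
\begin{enumerate}
\item[(a)] $w$ vanishes outside $\tau I_w$, and $\ell(\tau I_w)\le\ell(Q)/2$;
\item[(b)] $\int w=0$ if $\ell(I_w)<\rho r$;
\item[(c)] the square function $Wg=\big(\langle g,w\rangle|I_w|^{-1/2}\one_{I_w}\big)_{w\in\cW}$ satisfies $\|Wg\|_1\le C\|g\|_{h^1_{\ell(Q)}}$ for all $g\in L^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use the Daubechies basis with a coarsest scale $s\in r2^{\mathbb Z}$; see \cite{D} and \cite[Chapter~3]{M}. This is an orthonormal basis of real $C^1$ functions $w$. Each $w$ is attached to a cube $J_w\in r\cD$ with $\ell(J_w)\le s$, and at most $2^n$ functions share a cube. For a constant $\gamma=\gamma(n)\ge1$,
\[
 |w|+\ell(J_w)|\nabla w|\le\gamma|J_w|^{-1/2}\one_{\gamma J_w},
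 \qquad \int w=0\quad\text{if }\ell(J_w)<s.
\]
Choose an integer $N\ge0$ with $(\tau-1)2^N\ge\gamma$, and $b\in2^{\mathbb Z}$ with $\rho\le b<2\rho$. Take $s=2^{-N}br$ and $I_w=J_w^{(N)}$. Then $\gamma J_w\subset\tau I_w$, and $\ell(\tau I_w)\le\tau br\le\ell(Q)/2$ by \eqref{eq:eta}. This is (a). If $\ell(I_w)<\rho r$, then $\ell(J_w)<s$, which gives (b).

The operator $W$ is an isometry from $L^2$ into $L^2(\ell^2)$. Its entries with $\ell(I_w)=2^{-j}br$ have the kernel $\big(|I_w|^{-1/2}\one_{I_w}(x)w(y)\big)_w$, and for each $x$ at most $2^{n(N+1)}$ of them are nonzero. Thus $W$ is local at scale $br\le\ell(Q)$. By \eqref{eq:oneatom}, $\|Wa\|_1\le C$ for every $\ell(Q)$-atom $a$. Now (c) follows from Theorem~\ref{thm:goldberg} and \eqref{eq:subadd}.
\end{proof}

\begin{proposition}\label{prop:decomp}
For every $f\in L^1_{\rm loc}$ we have $\|f\|_{\at}\le C\cN(f)$.
\end{proposition}

\begin{proof}
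Fix $Q_i\in\cQ_i$ and abbreviate $h^1=h^1_{\ell(Q_1),\ell(Q_2)}$. In the first two steps we prove that
\begin{equation}\label{eq:decomp}
 \|u\|_{\at}\le C\|u\|_{h^1}
\end{equation}
for every $u\in L^2$ that vanishes outside $3Q_1\times3Q_2$.

\step{Step 1: Sorting the wavelets.}
Let $\cW_i$ and $W_i$ be given by Lemma~\ref{lem:wavelets} for $Q_i$. The products $w=w_1\otimes w_2$, $w_i\in\cW_i$, form an orthonormal basis of $L^2$. Put $R_w=I_{w_1}\times I_{w_2}$, $c_w=\langle u,w\rangle$, and
\[
 G=|(W_1\otimes W_2)u|=\Big(\sum_w|c_w|^2\frac{\one_{R_w}}{|R_w|}\Big)^{1/2}.
\]
Lemmas~\ref{lem:wavelets}(c) and~\ref{lem:tensor} give $\|G\|_1\le C\|u\|_{h^1}$.

From now on consider only those $w$ with $c_w\ne0$. For these, $\tau R_w$ meets $3Q_1\times3Q_2$. By Lemma~\ref{lem:wavelets}(a), it is therefore contained in $Q_1^{**}\times Q_2^{**}$.

For $m\in\mathbb Z$ let $E_m=\{G>2^m\}$. The function $G$ has a positive lower bound on $R_w$, and $|E_m|\to0$ as $m\to\infty$. So there is a largest $m$ with $|R_w\cap E_m|>|R_w|/2$. Call it $m(w)$. For each value $m$ that occurs, define
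\[
 \Omega_m=\bigcup_{m(w)=m}\operatorname{int}(\tau R_w),\qquad
 \lambda_m=2^{m+2}|\Omega_m|,\qquad
 a_m=\lambda_m^{-1}\sum_{m(w)=m}c_ww.
\]
Then $\Omega_m$ is an open subset of $Q_1^{**}\times Q_2^{**}$, and $a_m$ vanishes outside it. Since $\Omega_m\subset E_m^\tau$, estimate \eqref{eq:halo} gives
\[
 \sum_m\lambda_m\le C\sum_m2^m|E_m|\le C\|G\|_1\le C\|u\|_{h^1}.
\]
The orthogonal series $\sum_m\lambda_ma_m$ converges to $u$ in $L^2$. It also converges in $L^1$, because all its terms vanish outside $Q_1^{**}\times Q_2^{**}$.

\step{Step 2: Each $a_m$ is an atom.}
If $m(w)=m$, then $R_w\subset\Omega_m$ and $|R_w\setminus E_{m+1}|\ge|R_w|/2$. Hence
\[
 \sum_{m(w)=m}|c_w|^2\le2\int_{\Omega_m\setminus E_{m+1}}G^2
 \le2^{2m+3}|\Omega_m|\le\lambda_m^2|\Omega_m|^{-1}.
\]
Assign each such $w$ to one rectangle $R\in\cM(\Omega_m)$ containing $R_w$. Let $a_{m,R}$ be the sum of the terms of $a_m$ assigned to $R$. By orthogonality, $a_m=\sum_Ra_{m,R}$ in $L^2$ and
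\[
 \|a_m\|_2^2=\sum_R\|a_{m,R}\|_2^2\le|\Omega_m|^{-1}.
\]
The inclusion $R_w\subset R$ implies $\tau R_w\subset\tau R$, so $a_{m,R}$ vanishes outside $\tau R\cap(Q_1^{**}\times Q_2^{**})$.

If $R=I\times J$ and $\ell(I)<\rho r_1$, then every $w$ assigned to $R$ has $\int w_1=0$, by Lemma~\ref{lem:wavelets}(b). This cancellation in $x_1$ passes to the $L^2$ sum, since the terms have a common bounded support. The second variable is treated in the same way. Thus $a_m$ is an atom, and \eqref{eq:decomp} is proved.

\step{Step 3: Mollification and summation.}
Assume that $\cN(f)<\infty$, and let $u=\phi_{Q_1}\phi_{Q_2}f\in L^1$. Let $u_\epsilon$ be the convolution of $u$ with a smooth, compactly supported approximate identity. For small $\epsilon$, the function $u_\epsilon$ lies in $L^2$ and vanishes outside $3Q_1\times3Q_2$.

Mollification commutes with the convolutions in \eqref{eq:h1} and converges to the identity on $L^1(\ell^2)$. Hence $u_\epsilon\to u$ in the $h^1$ norm as well as in $L^1$. Applying \eqref{eq:decomp} to differences, we see that $u_\epsilon$ is Cauchy in $H^1_{\at}$. Its limit is $u$, so \eqref{eq:decomp} holds for $u$.

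Summing over $Q_1,Q_2$ gives
\[
 \|f\|_1=\sum_{Q_1,Q_2}\|\phi_{Q_1}\phi_{Q_2}f\|_1
 \le\sum_{Q_1,Q_2}\|\phi_{Q_1}\phi_{Q_2}f\|_{\at}\le C\cN(f).
\]
Therefore $f=\sum\phi_{Q_1}\phi_{Q_2}f$ in $L^1$, and $\|f\|_{\at}\le C\cN(f)$.
\end{proof}

\section{Comparison with the Schr\"odinger square function}\label{sec:comparison}

\subsection{The one-parameter characterization}

A \emph{$\cQ$-atom} associated with $Q\in\cQ$ is either $|Q|^{-1}\one_Q$, or a function $a$ that vanishes outside a cube $I\subset Q^{**}$ and satisfies $\|a\|_\infty\le|I|^{-1}$ and $\int a=0$. Let $H^1_\cQ\subset L^1(\R^n)$ be the space built from these atoms as in Definition~\ref{def:atom}. Put $M_Lg=\sup_{t>0}|e^{-tL}g|$. Assumptions \eqref{K} and \eqref{D} enter our proof only through the following known result.

\begin{theorem}\label{thm:DZ}
Assume \eqref{F}, \eqref{K}, and \eqref{D}.
\begin{enumerate}
\item[(a)] For $g\in L^1(\R^n)$, we have $\|M_Lg\|_1\asymp\|g\|_{H^1_\cQ}$.
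\item[(b)] For $g\in L^2(\R^n)$, we have $\|M_Lg\|_1\asymp\|S_Lg\|_1$.
\end{enumerate}
\end{theorem}

Part (a) is \cite[Theorem~2.2]{DZ}. Part (b) needs only the Gaussian bound for $k_t$; see \cite[Theorem~1.3 and the concluding remarks]{SY}, or \cite[Section~8]{HLMMY} for Schr\"odinger operators.

In \cite{DZ} the assumptions are written with the diameter $\sqrt n\,\ell(Q)$ in place of $\ell(Q)$. As noted in \cite{HL}, that version follows from ours. For \eqref{D}, the mass $\int k_t(x,y)\,dx$ is nonincreasing in $t$. For \eqref{K}, only the range $\ell(Q)^2<t\le n\ell(Q)^2$ is new. Split $[0,2n\ell(Q)^2]$ into $n$ equal intervals. Each contributes at most $C_K$, because the heat semigroup is a contraction on $L^\infty$.

For $g\in L^2$ we have $|g|\le M_Lg$ almost everywhere, so $M_Lg\in L^1$ forces $g\in L^1$. Theorem~\ref{thm:DZ} thus gives
\begin{equation}\label{eq:DZ}
 \|S_Lg\|_1\asymp\|g\|_{H^1_\cQ},\qquad g\in L^2(\R^n).
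\end{equation}

\subsection{One-parameter localization}

The next statement corresponds to \cite[Lemmas~4.6 and~4.7]{HL}. We prove it with Lemma~\ref{lem:kernel} and the reflection device familiar from Hardy spaces on domains; compare \cite{CKS}.

\begin{lemma}\label{lem:oneloc}
For $g\in L^2(\R^n)$, we have
$\|g\|_{H^1_\cQ}\asymp\sum_{Q\in\cQ}\|\phi_Qg\|_{h^1_{\ell(Q)}}$.
\end{lemma}

\begin{proof}
A $\cQ$-atom $a$ associated with $Q$ belongs to $L^2_{\ell(Q)}(I)$ for a cube $I\subset Q^{**}$ with $|I|^{1/2}\|a\|_2\le1$. If $P$ is a neighbour of $Q$, then \eqref{eq:oneatom} gives $\|\phi_Pa\|_{h^1_{\ell(P)}}\le C$. For other $P$ we have $\phi_Pa=0$. By \eqref{eq:subadd}, the sum of local norms is at most $C\|g\|_{H^1_\cQ}$.

For the converse, fix $Q$. The reflections in the faces of $Q^*$ generate a group $\mathcal G$, and the cubes $\sigma(Q^*)$, $\sigma\in\mathcal G$, tile $\R^n$. Define
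\[
 \Pi u=\one_{Q^*}\sum_{\sigma\in\mathcal G}u\circ\sigma.
\]
This operator is a contraction on $L^1$. It preserves integrals and fixes every function that vanishes outside $Q^*$.

We claim that $\|\Pi a\|_{H^1_\cQ}\le C$ for every $\ell(Q)$-atom $a$. Its cube $I$ meets at most $C(1+\ell(I)/\ell(Q))^n$ tiles, so
\[
 |\Pi a|\le C\max(|I|^{-1},|Q|^{-1}).
\]
Suppose first that $\ell(I)<\ell(Q)$, so that $\int\Pi a=0$. The map folding $\R^n$ onto $Q^*$ acts on each coordinate separately and does not increase distances. Hence $\Pi a$ vanishes outside a subcube of $Q^*$ of side $\ell(I)$, and it is a bounded multiple of a $\cQ$-atom. If instead $\ell(I)\ge\ell(Q)$, then $\Pi a-(\int a)|Q|^{-1}\one_Q$ is a bounded multiple of a $\cQ$-atom with cube $Q^*$, and $|\int a|\le1$. This proves the claim.

Applying $\Pi$ to the decomposition of $\phi_Qg$ from Theorem~\ref{thm:goldberg}, we obtain
\[
 \|\phi_Qg\|_1\le\|\phi_Qg\|_{H^1_\cQ}\le C\|\phi_Qg\|_{h^1_{\ell(Q)}}.
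\]
If the sum of the local norms is finite, it follows that $g=\sum_Q\phi_Qg$ in $L^1$. Merging the decompositions completes the proof.
\end{proof}

\subsection{Passage to two parameters}

\begin{proposition}\label{prop:comparison}
For $f\in L^2(\R^{n_1}\times\R^{n_2})$, we have $\|S_{L_1,L_2}f\|_1\asymp\cN(f)$.
\end{proposition}

\begin{proof}
In each factor define
\begin{align*}
 \Sigma g(x)&=\big((z,t)\mapsto\Theta_tg(x+tz)\big)
   \in L^2\big(B(0,1)\times(0,\infty),\,dz\,dt/t\big), && x\in\R^n,\\
 \Lambda g(Q,x)&=\cB_{\ell(Q)}(\phi_Qg)(x)\in\ell^2, && (Q,x)\in\cQ\times\R^n,
\end{align*}
where $\cQ$ carries counting measure. Both are square functions. For $\Sigma$ this is the spectral theorem, and for $\Lambda$ it follows from $\sum_Q\phi_Q^2\le1$.

The substitution $y=x+tz$ shows that $|\Sigma g|=S_Lg$ and $|(\Sigma_1\otimes\Sigma_2)f|=S_{L_1,L_2}f$. Moreover,
\[
 \|\Lambda g\|_1=\sum_{Q\in\cQ}\|\phi_Qg\|_{h^1_{\ell(Q)}},\qquad
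 \|(\Lambda_1\otimes\Lambda_2)f\|_1=\cN(f).
\]
By \eqref{eq:DZ} and Lemma~\ref{lem:oneloc}, $\|\Sigma_ig\|_1\asymp\|\Lambda_ig\|_1$ for all $g\in L^2(\R^{n_i})$. Apply Lemma~\ref{lem:tensor} in both directions.
\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:atomic}]
Propositions~\ref{prop:atoms}, \ref{prop:decomp}, and~\ref{prop:comparison} give
\[
 \|S_{L_1,L_2}f\|_1\asymp\cN(f)\asymp\|f\|_{\at},\qquad f\in L^2.
\]
Thus $\mathcal H^1_{L_1,L_2}=L^2\cap H^1_{\at}$, and the two norms are equivalent on this space. It contains all atoms, so it is dense in the Banach space $H^1_{\at}$. The inclusion therefore extends to an isomorphism of the completion $H^1_{L_1,L_2}$ onto $H^1_{\at}\subset L^1$.

Since $\|\cdot\|_1\le\|\cdot\|_{\at}$, this isomorphism sends a Cauchy sequence to its $L^1$ limit. It is therefore the canonical map into $L^1$, which is consequently injective. An atomic series with summable coefficients converges absolutely in $H^1_{\at}$, hence in $H^1_{L_1,L_2}$ and in $L^1$. The bounds involving $\sum_\nu|\lambda_\nu|$ restate the equivalence of the norms.
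\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
By Propositions~\ref{prop:atoms} and~\ref{prop:decomp}, $\cN(f)\asymp\|f\|_{\at}$ for every $f\in L^1$, with values in $[0,\infty]$. The assertion now follows from Theorem~\ref{thm:atomic}.
\end{proof}

\end{document}
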